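\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Infinite rank in contactomorphism groups]
{Homotopy groups of infinite rank and maximal tori in
contactomorphism groups}
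\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerman found non-conjugate maximal tori in the contactomorphism groups
of circle bundles over Hirzebruch surfaces and asked what they imply
about the topology of these groups. We show that for every
Boothby--Wang or Stein fillable contact 5-manifold the spherical classes
of Chern number $-k$, counted in the rational homology of the base or
the filling, give linearly independent elements of $\pi_{2k-1}$ of the
contactomorphism group. These homotopy groups therefore often have
infinite rank. In every odd dimension at least five there are simply
connected examples for which all odd homotopy groups do. We also
construct a contact 5-manifold with infinitely many non-conjugate
maximal tori that are linearly independent in the homology of its
contactomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Give $S^2\times S^2$ the product symplectic form whose factors have
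integer areas $a\geq b$, and let $P(a,b)$ be the corresponding circle
bundle with its Boothby--Wang contact structure \cite{BW}. Gromov
\cite{Gr} discovered that the topology of the symplectomorphism group of
the base depends on $a/b$. Abreu and McDuff \cite{AbMc} computed the
rational homotopy of this group, which has finite total rank, and
Karshon \cite{K} counted its maximal tori. Lerman \cite{L} lifted
Karshon's tori to non-conjugate maximal tori in the contactomorphism
group of $P(a,b)$. In Question~2 of that paper he asked what can be
concluded about the topology of the contactomorphism group, and whether
homology distinguishes non-conjugate tori.

We prove that contactomorphism groups of this kind are much larger than
the four-dimensional picture suggests. Let $(P,\xi)$ be a Boothby--Wang
bundle over \emph{any} closed integral symplectic 4-manifold
$(M,\omega)$, and let $\Diff(P,\xi)$ be its contactomorphism group.
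Theorem~\ref{main} gives, for every $k\geq1$,
\begin{multline*}
\operatorname{rank}\pi_{2k-1}\Diff(P,\xi)\\
\geq\#\{\beta\in H_2(M;\Q)\text{ in the image of }\pi_2(M)\mid
\omega(\beta)=0,\ c_1(\beta)=-k\}.
\end{multline*}
Thus the contactomorphism group of $P(a,b)$ has infinitely many nonzero
rational homotopy groups when $a\neq b$. If $M$ is simply connected,
$b_2(M)\geq3$ and $c_1$ is not proportional to $[\omega]$, then
infinitely many of the homotopy groups have infinite rank. The theorem
also covers all Stein fillable contact 5-manifolds and a large class of
fillable manifolds of higher dimension. All of our classes vanish in the
diffeomorphism group.

Lerman's own tori turn out to be zero in rational homology, for an
elementary reason. With one more summand the situation is the opposite.
By Theorem~\ref{tori} a connected sum of two $S^3$-bundles over $S^2$
has a contact structure with infinitely many non-conjugate maximal tori
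whose classes in $H_3(\Diff(P,\xi);\Q)$ are linearly independent.

In dimension three the homotopy type of many contactomorphism groups is
known \cite{EM,FMP}. In higher dimensions nontrivial families of contact
structures or contactomorphisms have been found with contact homology
\cite{Bo}, from compact group actions \cite{CS}, and on overtwisted
spheres \cite{FG}. Eliashberg and Kragh have announced classes on
standard spheres which come from the algebraic $K$-theory of spaces. We
have found in the literature no simply connected closed contact manifold
for which some $\pi_j\Diff(P,\xi)$, $j\geq1$, has infinite rank.

Several of our tools are borrowed. The local model is the one
Kronheimer \cite{Kr} used for families of symplectic 4-manifolds. We
insert it along a Liouville hypersurface, in the spirit of Avdek
\cite{Av}. Parametrized Gromov--Witten invariants were applied to
symplectomorphism groups by L\^e and Ono \cite{LO} and by Bu\c{s}e
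\cite{Bu}. The idea of constraining a fibration over $S^2$ by counting
its sections is due to Seidel \cite{S} and was developed in
\cite{LMP,Mc}.

\section{Preliminaries}

This section fixes our conventions on families of contact structures,
fillings and Gromov--Witten invariants.

Throughout, $(P,\xi)$ is a closed connected co-oriented contact manifold
of dimension $2n-1\geq5$, and $\Xi(P)$ is the space of contact
structures on $P$. Gray's theorem gives a connecting homomorphism
$$
\partial:\pi_{2k}(\Xi(P),\xi)\to\pi_{2k-1}\Diff(P,\xi),
$$
whose image vanishes in $\pi_{2k-1}\Diff(P)$. A family $\{\xi_p\}$ lies
in the kernel of $\partial$ exactly when the bundle of contact manifolds
over $S^{2k}$ with fibers $(P,\xi_p)$ is trivial.

A regular level set of a function $r$ on an almost complex manifold is
{\bf convex} if the restriction $\alpha$ of $-dr\circ J$ to it satisfies
$d\alpha(Y,JY)>0$ for all nonzero $Y\in\ker\alpha$. Its complex
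tangencies $\ker\alpha$ then form a contact structure. A nonconstant
holomorphic curve cannot touch it from below.

A {\bf filling} of $(P,\xi)$ is a compact connected symplectic manifold
$(X,\omega)$ with boundary $P$ such that $\omega=d(t\alpha)$ on a collar
$(1-\delta,1]\times P$, where $\ker\alpha=\xi$. Attaching
$[1,\infty)\times P$ gives the completion $\widehat X$. A tame almost
complex structure is {\bf conical} if near the boundary it sends
$t\partial_t$ to the Reeb field and restricts to a fixed compatible
structure on $\xi$.

\begin{definition}
A {\bf convex bundle} is a smooth bundle $E\to S^{2k}$, with compact
connected fibers $X_p$ of dimension $2n$, together with smooth families
of symplectic forms $\omega_p$ and tame almost complex structures $J_p$
on the fibers, such that
\begin{enumerate}
\item the classes $[\omega_p]$ are restrictions of one class in
$H^2(E;\R)$;
\item each $\partial X_p$ is convex with respect to $J_p$.
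\end{enumerate}
Its boundary $\partial E$ is a bundle of contact manifolds. The forms
$\omega_p$ need not be exact near the boundary.
\end{definition}

To count curves we pull $E$ back to $B=(S^2)^k$ by a degree one map
which collapses the complement of a ball, and we keep the name $E$.
Choose an almost complex structure on $E$ which restricts to $J_p$ on the
fibers and makes $E\to B$ holomorphic. By (1) and Thurston's
construction it is tamed by a symplectic form. A class in $H_2(E;\Q)$ is
{\bf vertical} if it projects to zero in $B$. Stable maps in such a
class lie in the interiors of the fibers.

Let $\Mbar_j(D)$ be the space of genus zero stable maps to $E$ of class
$D$ with $j$ marked points. We use its rational virtual class
\cite{FO,HS,Hi} and the following standard properties: the fundamental
class, divisor and splitting axioms, the product formula, and the fact
that a regular embedded sphere of index zero counts $\pm1$. The
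references state these for closed targets. The constructions involve
only a neighborhood of the curves, so they apply, with locally finite
homology, whenever the evaluation maps to the interior of $E$ are
proper. This will always be the case.

For a vertical class $A\neq0$ the space $\Mbar_0(A)$ is compact, of
virtual dimension $2(n+k-3+c_1(A))$. When $c_1(A)=3-n-k$ we write
$N_A\in\Q$ for its virtual count. For any vertical $A\neq0$ let
$$
\zeta_A\in H_c^{4-2c_1(A)}(E)
$$
be the Poincar\'e dual of $ev_*[\Mbar_1(A)]^{vir}$, where
$H^*_c(E)=H^*(E,\partial E)$. Let $\bar\zeta_A$ be its image in
$H^*(E)$. Cohomology has complex coefficients unless indicated.

\section{Main theorem}

For $k\geq1$ put
$$
\cS_k=\{\beta\in\pi_2(P)\mid \langle c_1(\xi),\beta\rangle=3-n-k\}.
$$

\begin{theorem}\label{main}
To each $\beta\in\cS_k$ one can assign a class
$\tau_\beta\in\pi_{2k}(\Xi(P),\xi)$, trivial as a family of almost
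contact structures, with the following property. For
$\beta_1,\dots,\beta_r\in\cS_k$ the classes
$\partial\tau_{\beta_1},\dots,\partial\tau_{\beta_r}$ are linearly
independent in $\pi_{2k-1}\Diff(P,\xi)\otimes\Q$ in each of these cases.
\begin{enumerate}
\item $P$ is a Boothby--Wang bundle over a closed symplectic 4-manifold
$M$, and the $\beta_j$ have distinct images in $H_2(M;\Q)$.
\item $P$ bounds a Stein domain $X$ of complex dimension three, and the
$\beta_j$ have distinct images in $H_2(X;\Q)$.
\item $P$ has a filling $X$, of any dimension $2n\geq6$, with a conical
almost complex structure whose nonconstant spheres all have $c_1<3-n$.
The $\beta_j$ have distinct images in $H_2(X;\Q)$, and for each $j$
there is $u\in H^2(X)$ with $u^2=0$ and $u(\beta_j)\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
The condition on spheres in (3) is vacuous for an exact filling. A Stein
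domain of complex dimension three has $H^4=0$, and the $\beta_j$ are
nonzero in its homology because $c_1(\beta_j)\neq0$. So (2) is a special
case of (3).
\end{remark}

\begin{corollary}
\begin{enumerate}
\item For coprime $a>b$ and all $j\geq1$ the group
$\pi_{4j(a-b)-1}\Diff(P(a,b),\xi)$ has positive rank.
\item Let $P$ be a Boothby--Wang bundle over a simply connected
4-manifold with $b_2\geq3$ on which $c_1$ is not proportional to
$[\omega]$. Then $\pi_{2k-1}\Diff(P,\xi)$ has infinite rank for every
$k\geq1$ in the image of $c_1(\xi):\pi_2(P)\to\Z$.
\item In every odd dimension at least five there is a simply connected
Stein fillable $(P,\xi)$ such that all odd homotopy groups of
$\Diff(P,\xi)$ have infinite rank. The conclusion persists after a
connected sum with any exactly fillable contact manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
For a circle bundle, $\pi_2(P)$ is the kernel of $\omega$ on $\pi_2(M)$.
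In (1) it is generated by a class with $c_1=-2(a-b)$. In (2) it has rank
at least two, so $\cS_k$ is infinite as soon as it is nonempty. For (3)
attach two Weinstein 2-handles to a ball, with Chern numbers $-1$ and
$0$. This domain has $H^4=0$ and every $\cS_k$ is infinite. Its degree
two classes extend, with square zero, over any boundary connected sum.
\end{proof}

For example, blow up $\C P^2$ twice, and give the line and the two
exceptional curves the areas $4$, $1$, $2$. Then (2) applies for every
$k\geq1$.

Here is the reason behind Theorem~\ref{main}. A holomorphic sphere with
$c_1=3-n-k$ appears in codimension $2k$. We will vary $\xi$ with $2k$
parameters so that the filling follows the variation and acquires
exactly one new sphere, in the class $\beta$. If the family of contact
manifolds were trivial, the family of fillings would be a product near
the boundary. Then there would be a holomorphic section through every
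point, and the associativity of quantum multiplication would force the
number of new spheres to be zero.

\subsection{A family of contact structures for each spherical class}

Put $m=n+k-1\geq k+2$, and let $\cW$ be the total space of
$\cO(-1)^{\oplus m}\to\C P^1$, with zero section $C$. A point of $\cW$
is a line in $\C^2$ together with $m$ vectors $(x_j,y_j)$ on it. Define
$$
\varphi=\sum_j(|x_j|^2+|y_j|^2),\qquad
F=(x_1+y_2,\dots,x_{k+1}+y_{k+2}):\cW\to\C^{k+1}.
$$
The function $\varphi$ is plurisubharmonic, and its Levi form vanishes
only on vectors tangent to $C$. The map $F$ is linear and surjective on
each fiber of $\cW\to\C P^1$. Hence $F$ is a submersion, and $F^{-1}(0)$
is a subbundle of rank $n-2$ and degree $-m$.

For $s$ in a small ball $\bbB\subset\C^{k+1}$ the domains
$\{F=s,\ \varphi\leq1\}$ form a smooth bundle. They carry the 1-forms
$\lambda_s=-d\varphi\circ i$, which are contact forms on their
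boundaries. For $s\neq0$ they are Stein domains. Fix $s_0\neq0$. After a
small change of $\varphi$ away from $C$ and from $\{\varphi=1\}$, it is
a Morse function on the fiber over $s_0$.

Attach to each fiber the positive half of the symplectization of its
boundary. By Gray's theorem the resulting ends can be identified,
smoothly in $s$ and preserving the 1-forms. Cut all of them along one
contact hypersurface and trivialize the bundle relative to its boundary.
We get a compact manifold $W\simeq S^2$ of dimension $2n-2$ with 1-forms
$\lambda_s$ which do not depend on $s$ near $\partial W$. With
$\lambda=\lambda_{s_0}$ it is a Weinstein domain, and
$\langle c_1(W),[C]\rangle=2-m=3-n-k$.

Using a partition of unity, choose a 1-form $\Lambda$ on $\bbB\times W$
which restricts to $\lambda_s$ on the fibers, equals $-d\varphi\circ i$
near $\{0\}\times C$, and equals the pull-back of $\lambda$ near
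$\bbB\times\partial W$. Let $\phi_t$ be the Liouville flow of $\lambda$.

\begin{lemma}\label{embed}
For $\beta\in\cS_k$ and $\kappa>0$ there is a contact embedding
$$
\iota:([-1,1]\times W,\ \ker(dz+\kappa\lambda))\to(P,\xi)
$$
which takes $[C]$ to the homology class of $\beta$.
\end{lemma}

\begin{proof}
Let $K\subset\{0\}\times W$ be the skeleton. It is compact, and it is a
finite union of stable manifolds, which are isotropic discs of dimension
at most $n-1$. The contact dilations
$(z,x)\mapsto(e^{-t}z,\phi_{-t}x)$ move $[-1,1]\times W$ into any
neighborhood of $K$. So it suffices to embed some neighborhood of $K$.

The Chern numbers agree, so a map $W\to P$ representing $\beta$ is
covered by an isomorphism of symplectic bundles $TW\to\xi$. We construct
a contact immersion $f$ near $K$ in this formal class, adding the stable
discs in order of increasing critical value. At each step $f$ is already
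defined near the boundary of the part of the disc that remains to be
added. The relative $h$-principle for isotropic immersions, which
includes the Legendrian case \cite[Chapter~7]{CE}, extends $f$ over the
disc in the given formal class. The formal data identify the conformal
symplectic normal bundles. The isotropic neighborhood theorem
\cite[Chapter~6]{CE} then extends $f$ to a contact immersion near the
disc.

There is $\delta>0$ such that no map $C^1$-close to $f$ identifies two
points of $K$ at distance less than $\delta$. Choose a finite-dimensional
family of contactomorphisms $\psi_\theta$ of the source, with
$\psi_0=\mathrm{id}$, such that
$\theta\mapsto(\psi_\theta x,\psi_\theta y)$ is a submersion at $0$ for
all $x,y\in K$ at distance at least $\delta$. Since $2(n-1)<\dim P$,
Sard's theorem shows that $f\circ\psi_\theta$ is injective on $K$ for
generic small $\theta$. It is then an embedding near $K$.
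\end{proof}

\begin{proposition}\label{implant}
For $\beta\in\cS_k$ there are a contact form $\alpha$ for $\xi$, a smooth
family of 1-forms $\Lambda_p$, $p\in D^{2k}$, on $[1,2]\times P$, and an
embedded sphere $C$ in the interior, in the class of $\beta$, such that
\begin{enumerate}
\item $\Lambda_p=t\alpha$ for $t$ near $1$ and for $p$ near
$\partial D^{2k}$;
\item $\Lambda_p$ restricts to a positive contact form on
$\{2\}\times P$;
\item $d\Lambda_p$ is symplectic, except along $C$ when $p=0$;
\item near $\{0\}\times C$ there are complex structures $J_p$ with
$d\Lambda_p(Y,J_pY)\geq0$, where equality holds for $Y\neq0$ only if
$p=0$ and $Y$ is tangent to $C$;
\item $C$ is $J_0$-holomorphic, and it is regular of index zero for the
family $\{J_p\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q=D^{2k}\times[1,2]\times[-1,1]\subset\C^k\times\C$, with complex
coordinates $(p,t+iz)$. Let $\partial'Q$ be the union of all its faces
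other than $\{t=2\}$. Take a complex affine embedding $Q\to\bbB$ which
sends the center of $Q$ to $0$. Since $\partial'Q$ is contractible, we
can deform this map near $\partial'Q$, without creating zeros, to a
smooth map $g:Q\to\bbB$ which equals $s_0$ near $\partial'Q$. On the box
$[1,2]\times[-1,1]\times W$ put
$$
\Lambda_p=t\,dz+\kappa\,(g(p,\cdot)\times\mathrm{id}_W)^*\Lambda .
$$

Near the copy of $C$ over the center of $Q$, the map
$g\times\mathrm{id}$ identifies $Q\times W$ with a neighborhood of $C$
in $\cW$. Here $p$ becomes a holomorphic submersion, and we let $J_p$ be
the complex structure of its fibers. The form $d\Lambda_p$ is the sum of
$dt\wedge dz$ and $\kappa$ times the Levi form of $\varphi$. This gives
(4). The normal bundle of $C$ in $\cW$ is $\cO(-1)^{\oplus m}$, which
has no cohomology. This gives (5).

Outside that neighborhood $d\lambda_g$ is nondegenerate on $W$, and
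$$
(d\Lambda_p)^n=n\kappa^{n-1}dt\wedge dz\wedge(d\lambda_g)^{n-1}
+O(\kappa^n).
$$
On the face $t=2$ we have
$$
\Lambda_p\wedge(d\Lambda_p)^{n-1}
=2\kappa^{n-1}dz\wedge(d\lambda_g)^{n-1}+O(\kappa^n).
$$
So (2) and (3) hold on the box once $\kappa$ is small.

Fix such a $\kappa$, take $\iota$ from Lemma~\ref{embed}, and choose
$\alpha$ with $\iota^*\alpha=dz+\kappa\lambda$. The map
$$
(t,z,x)\mapsto\bigl(t,\iota(z,\phi_{-\log t}x)\bigr)
$$
embeds the box in $[1,2]\times P$ and pulls $t\alpha$ back to
$t\,dz+\kappa\lambda$. This is the value of $\Lambda_p$ near every face
of the box except $t=2$, and also for $p$ near $\partial D^{2k}$. We can
therefore extend $\Lambda_p$ by $t\alpha$.
\end{proof}

We define $\tau_\beta$ to be the class of the family
$\xi_p=\ker\Lambda_p|_{\{2\}\times P}$, with
$p\in D^{2k}/\partial D^{2k}$, for some fixed choice of the data above.

Extend $J_p$ to $[1,2]\times P$ so that it is tamed by $d\Lambda_p$ away
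from $\{0\}\times C$, is a fixed conical structure in the region
described in (1), and makes $\{2\}\times P$ convex with complex
tangencies $\xi_p$. The complex tangencies to the levels
$\{t\}\times P$ contract $\tau_\beta$ through almost contact structures.
This proves the first assertion of Theorem~\ref{main}.

\subsection{Convex bundles with trivial boundary}

In this subsection $E$ is a convex bundle, and we are given a
trivialization $\partial E\cong B\times(P,\xi)$ as a bundle of contact
manifolds.

\begin{lemma}\label{collar}
One can attach a collar to $E$, without creating vertical spheres, so
that the result is a convex bundle and $J_p$ is conical and independent
of $p$ near the new boundary.
\end{lemma}

\begin{proof}
We follow the treatment of weak fillings in \cite{MNW}. Fix a contact
form $\alpha$ for $\xi$. Both $\omega_p$ and $d\alpha$ tame $J_p|_\xi$,
so $\omega_p|_P+d(r\alpha)$ is symplectic on $[0,\infty)\times P$. By
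the neighborhood theorem for hypersurfaces it extends $\omega_p$,
smoothly in $p$.

For large $r$ this form tames a fixed conical structure $J_\infty$. For
large $r$ its restriction to $\xi$ also tames every member of a chosen
$d\alpha$-tame homotopy from $J_p|_\xi$ to $J_\infty|_\xi$. The tame
complex structures on a symplectic vector space which extend a given
tame structure on a symplectic subspace form a contractible space: they
are block triangular, and one can scale the off-diagonal block to zero.

Hence we can extend $J_p$ as a tame structure which preserves $\xi$ on
each level, is tamed there by $d\alpha$, and equals $J_\infty$ for large
$r$. To match derivatives at $r=0$ we interpolate on a short interval.
This is harmless, because tameness and convexity of the levels are open
conditions that involve no $r$-derivatives of $J_p$. All levels are
convex, so no nonconstant sphere meets the collar. Cut the collar off at
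a large value of $r$.
\end{proof}

Attach this collar, and take the almost complex structure on $E$ to be a
product near the boundary. We call that neighborhood the {\bf end}. For
a point $x$ of the fiber near its boundary, let $\sigma\in H_2(E)$ be
the class of the first sphere factor of $B\times\{x\}$. Let
$h\in H^2(E)$ be the pull-back of the generator from this factor. Thus
$h^2=0$ and $h(\sigma)=1$.

By the maximum principle, a stable map which meets the end lies in one
slice $B\times\{x\}$. Therefore $\Mbar_j(\sigma+A)$ is compact for every
vertical $A\neq0$. The Gromov--Witten invariants
$\langle u_1,\dots,u_j\rangle_{\sigma+A}$ are then defined for all
$u_i\in H^*(E)$. For the class $\sigma$ itself the evaluation maps are
proper, and exactly one curve, a regular one, passes through each point
of the end.

\begin{proposition}\label{wdvv}
Let $u,v\in H^2(E)$. Let $A$ be a vertical class with $c_1(A)=3-n-k$
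which either comes from $H_2(P;\Q)$ or has $N_A=0$, and put
$D=\sigma+A$. Suppose that
\begin{equation}\label{hyp}
\langle\bar\zeta_{A'},vh\rangle_{D-A'}
=\langle\bar\zeta_{A'}h\rangle_{D-A'}=0
\end{equation}
for all vertical $A'\neq0,A$. Then
\begin{equation}\label{key}
N_A\,u(A)^2v(A)+\langle u^2,vh\rangle_D=2u(D)\,\langle uvh\rangle_D .
\end{equation}
\end{proposition}

\begin{proof}
If $D'$ or $D'-\sigma$ is vertical, let $(u_1*u_2)_{D'}$ be the
coefficient of the quantum product in the class $D'$. It is the
push-forward of $ev_1^*u_1\,ev_2^*u_2$ from $\Mbar_3(D')$ by $ev_3$. It
has compact support unless $D'=0$ or $D'=\sigma$, and
$(u_1*u_2)_0=u_1u_2$. Vertical curves project to points of $B$, so the
axioms give, for vertical $A'\neq0$,
\begin{equation}\label{vert}
\begin{gathered}
(u*v)_{A'}=u(A')v(A')\zeta_{A'},\qquad (u_1*h)_{A'}=0,\\
(u_1*u_2h)_{A'}=h\,(u_1*u_2)_{A'}.
\end{gathered}
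\end{equation}

The splitting axiom on the compact space $\Mbar_4(D)$ says that
$$
[u_1,u_2\,|\,u_3,u_4]=\sum_{D_1+D_2=D}\int_E
(u_1*u_2)_{D_1}(u_3*u_4)_{D_2}
$$
is symmetric in the four even classes $u_i$. In each term one of
$D_1,D_2$ is a vertical class $A'$.

Consider the four expressions displayed below. If $A'\neq0,A$, the other
factor has compact support. The term then vanishes by \eqref{vert},
\eqref{hyp} and the divisor axiom. If $A'=A$, a term containing
$h\zeta_A$ is a multiple of $\int h\zeta_A=h(A)N_A=0$. With
$\hat v=(h*vh)_\sigma\in H^2(E)$, the remaining terms are
\begin{align*}
[u,u\,|\,h,vh]&=\langle u^2,vh\rangle_D+N_A\,u(A)^2\,\hat v(A),\\
[u,h\,|\,u,vh]&=u(D)\langle uh,vh\rangle_D+u(D)\langle uvh\rangle_D,\\
[u,vh\,|\,h,h]&=\langle uvh\rangle_D,\\
[u,h\,|\,vh,h]&=\langle uh,vh\rangle_D .
\end{align*}
The first two lines are equal, and so are the last two. This gives
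\eqref{key} with $\hat v(A)$ in place of $v(A)$.

Over the end the curves of class $\sigma$ are the fibers of the
projection that forgets the first sphere factor. So $\hat v$ restricts
there to the integral of $vh$ along these fibers, which is
$v-v(\sigma)h$. Hence $\hat v(A)=v(A)$ if $A$ comes from $P$.
\end{proof}

Taking $v=u$ we obtain the following.

\begin{corollary}\label{vanish}
Suppose that $\bar\zeta_{A'}=0$ for all vertical $A'\neq0$. Let $A$ come
from $H_2(P;\Q)$ and have $c_1(A)=3-n-k$. If some $u\in H^2(E)$ has
$u^2=0$ and $u(A)\neq0$, then $N_A=0$.
\end{corollary}

\subsection{Linear independence}

Let $(X,\omega)$ be a filling of $(P,\xi)$ with a conical structure $J$.
Let $\beta_1,\dots,\beta_r\in\cS_k$ have distinct images in
$H_2(X;\Q)$, and let $m_1,\dots,m_r$ be nonzero integers. We construct a
convex bundle whose boundary is classified by
$\partial(\sum m_j\tau_{\beta_j})$.

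Choose disjoint discs in $S^{2k}$, away from the base point, with
$|m_j|$ discs of type $j$. Identify each of them with $D^{2k}$,
preserving or reversing orientation according to the sign of $m_j$.
Choose contact forms $\alpha_p$ for $\xi$, depending smoothly on
$p\in S^{2k}$, such that on a disc of type $j$ the form $\alpha_p$ is
the one Proposition~\ref{implant} provides for $\beta_j$.

Rescale $\omega$ so that $X$ lies below the graph of every $\alpha_p$ in
$\widehat X$. Let $X_p\subset\widehat X$ be the domain bounded by the
graph of $2\alpha_p$. Over the discs, replace the Liouville form between
the two graphs by $\Lambda_p$. This gives closed 2-forms $\Omega_p$ on
$X_p$. They equal $\omega$ on $X$, and outside $X$ they have primitives
which extend the Liouville form near $\partial X$.

Choose $J_p$ equal to $J$ on $X$, conical near $\partial X$, as in
Section~3.1 in the modified regions, and tame with convex boundary
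elsewhere. There is one special sphere $C$ for each disc. Since
$c_1(\beta_j)<0$, the class $-c_1(X)$ is represented by a closed form
$\Theta$ on $E=\bigcup_pX_p$ which is an area form on each special
sphere. By Proposition~\ref{implant}(4) and compactness,
$\omega_p=\Omega_p+\epsilon\Theta$ tames $J_p$ for small $\epsilon>0$.
So $E$ is a convex bundle with the required boundary.

After the pull-back to $B$, the manifold $E$ is the union of
$B\times X$ and a collar. We use the product almost complex structure on
$B\times X$, and we regard classes on $X$ as classes on $E$.

\begin{lemma}\label{curves}
Every nonconstant vertical stable map either lies in $B\times X$ or
covers a special sphere. Moreover $N_{\beta_j}=\pm m_j$, and $N_A=0$ for
every other vertical $A$ with $c_1(A)=3-n-k$. The class $\bar\zeta_{A}$
vanishes unless $A$ is represented by a stable map in $X$, and in that
case it lies in $H^{4-2c_1(A)}(X)$.
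\end{lemma}

\begin{proof}
Let $f$ be a nonconstant $J_p$-sphere which leaves $X$. Choose a level
$t=t_0$ just outside $X$, transverse to $f$, such that the part $\Sigma$
of the sphere mapped above it is nonempty. Along this level the
primitive of $\Omega_p$ is $-dt\circ J_p$. If $Y$ is positively tangent
to $\partial\Sigma$, then $iY$ points into $\Sigma$. Hence
$$
0\leq\int_\Sigma f^*\Omega_p
=-\int_{\partial\Sigma}d(t\circ f)\circ i\leq0 .
$$
So $f^*\Omega_p=0$ on $\Sigma$, and $f(\Sigma)$ lies in a special sphere
by Proposition~\ref{implant}(4). Then $\partial\Sigma$ is empty, which
proves the first claim.

Curves of the first kind have positive $\omega$-area and those of the
second kind have area zero, so no class contains both. By the product
formula, the virtual class for the first kind is $[B]$ times the virtual
class in $X$. Thus $\bar\zeta_A$ is pulled back from $X$. Also $N_A=0$,
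because the virtual dimension in $X$ is $-2k$.

For the second kind, $ev_*[\Mbar_1(A)]^{vir}$ is carried by the collar.
It comes from $H_*(\partial E)$, so $\bar\zeta_A=0$. A cover of a
special sphere with $c_1=3-n-k$ has degree one. Hence
$\Mbar_0(\beta_j)$ consists of $|m_j|$ regular points. They have the
same sign, since their neighborhoods differ by orientation preserving
changes of the parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the classes $\partial\tau_{\beta_j}$ are dependent, then after
discarding some of them we have $\sum m_j\partial\tau_{\beta_j}=0$ with
nonzero integers $m_j$. The bundle $E$ above then has trivial boundary.
We will show that $N_{\beta_1}=0$, contradicting Lemma~\ref{curves}.

In case (3), a stable map in $X$ has $4-2c_1\geq2n$, and $H^i(X)=0$ for
$i\geq2n$. So all $\bar\zeta_{A'}$ vanish, and Corollary~\ref{vanish}
applies. By Remark~\ref{rem} this also settles case (2).

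In case (1) we have $n=3$. The image of $\beta_1$ in $M$ has area zero
and $c_1\neq0$, so $b_2(M)\geq2$. Fix a compatible almost complex
structure on $M$. Zhang's cone theorem \cite[Theorem~1.1]{Z} states that
the class of any holomorphic curve is the sum of a class with
$c_1\leq0$ and a nonnegative combination of extremal spheres. An
extremal sphere is an exceptional sphere, a fiber of $M$ when $M$ is an
$S^2$-bundle over a surface, or a line when $M=\C P^2$. Since $[\omega]$
is integral, it follows that
\begin{equation}\label{nef}
\langle c_1(M),A\rangle\leq\omega(A)
\quad\text{for every holomorphic curve class }A,
\end{equation}
unless $M$ is an $S^2$-bundle with fibers of area one.

Consider that exception first. The base is a sphere, since otherwise
every spherical class is a multiple of the fiber. By \cite{LM}, $M$ is
symplectomorphic to a Hirzebruch surface with a K\"ahler form. So $P$ is
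the unit sphere bundle of $\cO(-d_1)\oplus\cO(-d_2)$ for some
$1\leq d_1\leq d_2$, and $d_2\geq2$ because $c_1(\xi)\neq0$. The exact
sequence
$$
0\to\cO(-d_2)\to\cO(-1)\oplus\cO(1-d_2)\to\cO\to0
$$
defines a holomorphic submersion to $\C$ from the total space of
$\cO(-d_1)\oplus\cO(-1)\oplus\cO(1-d_2)$. Its zero fiber is
$\cO(-d_1)\oplus\cO(-d_2)$. A nearby fiber misses the zero section, and
so it meets the unit disc bundle in a Stein domain $X$. By Gray's
theorem $X$ fills $(P,\xi)$, and $H_2(P)\cong H_2(X)$. Thus case (2)
applies.

Now assume \eqref{nef}. Let $X$ be the disc bundle over $M$ with Euler
class $-[\omega]$. Lift the almost complex structure of $M$ to a conical
structure on $X$, using the connection. The circle bundles in $X$ are
convex, so all spheres lie in the zero section. They have
$c_1(X)=c_1(M)-[\omega]\leq0$. Let $\mu$ be the orientation class of
$H^4(M)=H^4(X)$. By Lemma~\ref{curves}, $\bar\zeta_{A'}$ can be nonzero
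only if $A'$ has positive area and $c_1(A')=0$, and it is then a
multiple of $\mu$.

We claim that for every vertical $A$ with $c_1(A)=-k$ and every
$v\in H^2(X)$,
\begin{equation}\label{claim}
N_A=\langle\mu h\rangle_{\sigma+A}=\langle\mu,vh\rangle_{\sigma+A}=0 .
\end{equation}
If not, Gromov compactness lets us choose a counterexample $A$ of least
area for the symplectic form on $E$. Then \eqref{hyp} holds, since
$A-A'$ has smaller area and the same Chern number whenever
$\bar\zeta_{A'}\neq0$. Write $u\cdot v$ for the intersection form of
$M$. Equation \eqref{key} becomes
\begin{equation}\label{key2}
N_A\,u(A)^2v(A)+(u\cdot u)\langle\mu,vh\rangle_D
=2u(D)\,(u\cdot v)\,\langle\mu h\rangle_D
\end{equation}
for all $u,v\in H^2(X)$.

The intersection form is nondegenerate of rank at least two, so its
complex null vectors span $H^2(X)$. The class $c_1(X)$ is the first Chern
class of the vertical tangent bundle, which is trivial along the slices
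in the end. It therefore takes the value $-k$ on both $A$ and $D$. So
there is a null vector $u$ with $u(A)\neq0$, and $v=u$ in \eqref{key2}
gives $N_A=0$. There is also a null vector $u$ with $u(D)\neq0$, and any
$v$ with $u\cdot v\neq0$ then gives $\langle\mu h\rangle_D=0$. Finally,
any $u$ with $u\cdot u\neq0$ gives $\langle\mu,vh\rangle_D=0$ for all
$v$. This proves \eqref{claim}, and in particular $N_{\beta_1}=0$.
\end{proof}

\section{Homology classes of maximal tori}

We return to the tori in Lerman's question. An effective contact action
of $\bbT^3$ on a 5-manifold is called toric, and its image is a maximal
torus of the contactomorphism group \cite{L}. Each torus constructed in
\cite{L} contains a circle from the action of $SU(2)$ which rotates the
base of the ruling. That circle has finite order in
$\pi_1\Diff(P,\xi)$. A multiple of the class of the torus is a
Pontryagin product with this circle as a factor, so the class vanishes
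in rational homology. This does not persist when $b_2(P)=2$.

\begin{theorem}\label{tori}
The connected sum $P$ of the trivial and the nontrivial $S^3$-bundle
over $S^2$ has a Stein fillable contact structure $\xi$ with toric
subgroups $T_\ell\subset\Diff(P,\xi)$, $\ell\geq2$, such that
\begin{enumerate}
\item no two of the $T_\ell$ are conjugate;
\item the classes $[T_\ell]\in H_3(\Diff(P,\xi);\Q)$ are linearly
independent.
\end{enumerate}
\end{theorem}

We first construct the actions. Let $Z$ be a projective small resolution
of $\{xy=z(z-s)(z+s)\}\subset\C^4$. The function $s:Z\to\C$ is a
submersion. Its fiber $Z_s$ is a smooth affine surface for $s\neq0$,
while $Z_0$ is the minimal resolution of $xy=z^3$. The two exceptional
curves $C_1,C_2$ have normal bundle $\cO(-1)^{\oplus2}$ in $Z$.

Let $L_\ell\to Z$ be the line bundle of degree $-1$ on $C_1$ and $-\ell$
on $C_2$. The action
$$
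(x,y,z,s)\mapsto(t_1x,\ t_1^{-1}t_2^3y,\ t_2z,\ t_2s)
$$
lifts to $L_\ell$. Together with the rotation of the fibers it gives an
action of $\bbT^3$, which multiplies $s$ by a nontrivial character
$\chi$. Choose an invariant metric of negative curvature on $L_\ell$,
with norm $|w|$. For small $s$ put
$$
X_{\ell,s}=\{|x|^2+|y|^2+|z|^2+|w|^2\leq1\}\subset L_\ell|_{Z_s}.
$$
These domains form a smooth family with convex boundaries. The defining
function is plurisubharmonic, and strictly so away from the curves
$C_1\cup C_2$ in the zero section of $X_{\ell,0}$. In $X_{\ell,0}$ we
have $c_1(C_1)=-1$ and $c_1(C_2)=-\ell$.

The boundary of $X_{\ell,0}$ is a toric contact manifold. The fan of
$L_\ell|_{Z_0}$ has the rays
$$
(2,-1,1),\quad(1,0,0),\quad(0,1,0),\quad(-1,2,\ell),\quad(0,0,1).
$$
Up to sign they are determined by the action on the boundary, as the
generators of the circles with three-dimensional fixed sets. The largest
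absolute value of a determinant of three of them is $2\ell+1$. So for
different $\ell$ the actions are inequivalent, even up to an
automorphism of $\bbT^3$.

\begin{lemma}\label{flex}
There is a Weinstein domain $X$, with a basis $e_1,e_2$ of $H_2(X;\Z)$,
such that for each $\ell$ and small $s_0\neq0$ the Stein domain
$X_{\ell,s_0}$ is deformation equivalent to $X$ by a diffeomorphism
taking $[C_1]$ to $e_1+\ell e_2$.
\end{lemma}

\begin{proof}
Perturb $|x|^2+|y|^2+|z|^2$ to a Morse function on $Z_{s_0}$. The
critical points of the defining function of $X_{\ell,s_0}$ then lie on
the zero section and have index at most two. So $X_{\ell,s_0}$ is
subcritical, and it is homotopy equivalent to $S^2\vee S^2$.

By Smale's theorem it is a ball with two 2-handles, and by sliding
handles we can make them represent any basis of $H_2$. The attaching
circles in $S^5$ are unknotted and unlinked, and their framings are
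determined by $w_2$. Let $X$ be a ball with two Weinstein 2-handles
$e_1,e_2$ of Chern numbers $-1$ and $0$. The isomorphism
$$
[C_1]\mapsto e_1+\ell e_2,\qquad [C_2]-\ell[C_1]\mapsto e_2
$$
preserves $c_1$, hence $w_2$. It is therefore induced by an orientation
preserving diffeomorphism.

On $X$ an almost complex structure with the given orientation is
determined up to homotopy by $c_1$. In dimension greater than four, two
subcritical Weinstein structures which are homotopic as almost complex
structures are Weinstein homotopic \cite[Chapter~14]{CE}.
\end{proof}

Let $(P,\xi)=\partial X$. Follow the segment from $0$ to $s_0$ and then
the homotopy of Lemma~\ref{flex}. Gray's theorem transports the action
on $\partial X_{\ell,0}$ to a toric subgroup
$T_\ell\subset\Diff(P,\xi)$. We have already proved part (1) of
Theorem~\ref{tori}.

For part (2) we need an observation about a bundle $E\to S^2$ with fiber
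$X$ and a trivialization $\partial E\cong S^2\times P$. Call
$u\in H^2(E)$ {\bf normalized} if $u(\sigma)=0$. By the Wang sequence,
every class on $X$ has a unique normalized extension. The same sequence
shows that $H^4(E)\cong H^2(X)\cong H^2(P)$ injects into
$H^4(\partial E)$. A normalized class restricts to a pull-back from $P$,
and $H^4(P)=0$. Hence
\begin{equation}\label{square}
u^2=0\quad\text{for every normalized }u .
\end{equation}
Below we represent elements of $\pi_1(T_\ell)$ by homomorphisms
$\gamma:S^1\to T_\ell$, and we write $\chi(\gamma)$ for the degree of
$\chi\circ\gamma$.

\begin{lemma}\label{inj}
The map $\pi_1(T_\ell)\to\pi_1\Diff(P,\xi)$ is injective.
\end{lemma}

\begin{proof}
Let $\gamma$ be in the kernel, and let $E\to S^2$ be the bundle with
fiber $X_{\ell,0}$ and clutching function $\gamma$. Its contact boundary
is trivial. The three torus fixed points on $C_1\cup C_2$ give sections
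$\Sigma_0,\Sigma_1,\Sigma_2$. The curve $C_i$ sweeps out a ruled surface
$F_i$ containing $\Sigma_{i-1}$ and $\Sigma_i$. We have
$[\Sigma_i]-[\Sigma_{i-1}]=\pm d_i[C_i]$, where $d_i$ is the speed at
which $\gamma$ rotates $C_i$.

For normalized $u$, equation \eqref{square} gives
$$
0=\int_{F_i}u^2=u(C_i)\bigl(u(\Sigma_{i-1})+u(\Sigma_i)\bigr).
$$
The second factor must vanish identically in $u$. So
$u(\Sigma_0)=u(\Sigma_2)$ for all normalized $u$, which forces
$d_1=d_2=0$. Then $[\Sigma_0]=[\Sigma_1]$ and $u(\Sigma_0)=0$.

Now $\gamma$ acts trivially on $Z_0$, so it rotates the fibers of
$L_\ell$ with some weight $d$. The vertical first Chern class is
normalized and takes the value $\pm d$ on $\Sigma_0$. Hence $d=0$.
\end{proof}

\begin{lemma}\label{char}
Let $\gamma_\ell\in\pi_1(T_\ell)$ be given for finitely many $\ell$. If
$\sum\gamma_\ell=0$ in $\pi_1\Diff(P,\xi)$, then $\chi(\gamma_\ell)=0$
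for each $\ell$.
\end{lemma}

\begin{proof}
Choose disjoint discs $D_\ell\subset S^2$. On $D_\ell$ choose a small
complex function $s(p)$ with boundary values
$\chi(\gamma_\ell(\theta))s_0$ and with $|\chi(\gamma_\ell)|$
nondegenerate zeros, all of the same sign. Place the fiber
$X_{\ell,s(p)}$ over $p\in D_\ell$. Along $\partial D_\ell$ identify the
fibers with $X_{\ell,s_0}$ by means of $\gamma_\ell(\theta)$. Over an
annulus around $D_\ell$ insert the deformation of Lemma~\ref{flex}, and
over the rest of $S^2$ use the constant fiber $X$. The resulting bundle
$E$ has contact boundary with clutching class $\sum\gamma_\ell=0$.

The fibers carry exact 2-forms $\Omega_p$. Over the discs we use the
given complex structures $J_p$, and elsewhere tame structures with
convex boundary. Then $\Omega_p(Y,J_pY)\geq0$, and $\Omega_p$ tames
$J_p$ except along the curves $C_1\cup C_2$ over the zeros of $s(p)$. By
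exactness every nonconstant vertical sphere covers one of these curves.

Represent minus the vertical first Chern class by a form $\Theta$ which
equals the curvature form of $L_\ell^{-1}$ near these curves. For small
$\epsilon$ the forms $\Omega_p+\epsilon\Theta$ make $E$ a convex bundle,
with $n=3$ and $k=1$.

Every nonconstant vertical stable map has $c_1<0$, and $H^i(E)=0$ for
$i\geq6$. So all $\bar\zeta_{A'}$ vanish. Since
$H_2(P)\cong H_2(X)$, Corollary~\ref{vanish} and \eqref{square} give
$N_A=0$ for $A=e_1+\ell e_2$.

On the other hand, every curve $C_2$ has $c_1\leq-2$. So $\Mbar_0(A)$
consists of the copies of $C_1$ over the zeros of $s(p)$ in $D_\ell$.
They are regular, because $C_1$ has normal bundle $\cO(-1)^{\oplus3}$ in
the total space of $L_\ell$, and they have the same sign. Thus
$N_A=\pm\chi(\gamma_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}(2)]
Let $G$ be the identity component of $\Diff(P,\xi)$, so that
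$H^1(G;\Q)=\operatorname{Hom}(\pi_1G,\Q)$. Fix $\ell$. By
Lemma~\ref{char} there is $u_1\in H^1(G;\Q)$ which restricts to $\chi$
on $T_\ell$ and to zero on every other $T_{\ell'}$. By Lemma~\ref{inj}
there are $u_2,u_3\in H^1(G;\Q)$ such that $u_1,u_2,u_3$ restrict to a
basis of $H^1(T_\ell;\Q)$. The product $u_1u_2u_3$ is nonzero on
$[T_\ell]$ and zero on all other $[T_{\ell'}]$.
\end{proof}

Our results are lower bounds, and they concern odd homotopy groups and
nonzero Chern classes only. Two problems remain beyond these methods.

\begin{question}
For $a>b$, Abreu and McDuff found a rational homotopy class of even
degree in the symplectomorphism group of $S^2\times S^2$. It lifts to
the group of contactomorphisms of $P(a,b)$ that preserve the connection
form. Does it have infinite order in the full contactomorphism group?
\end{question}

\begin{question}
Let $P$ be a Boothby--Wang bundle over a monotone symplectic
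4-manifold. Does $\pi_j\Diff(P,\xi)$ have finite rank for every
$j\geq1$?
\end{question}

\end{document}
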